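\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\hate}{\hat\theta}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ipo}{\int_{\partial\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title{A short existence proof for unsaturated deformable\\
porous media flow with phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Krej\v c\'{\i}, Rocca, and Sprekels proved the global solvability of a system
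that describes freezing and melting of water in an unsaturated deformable porous
solid. Its unknowns are the capillary pressure, the relative volume change, the
liquid fraction, and the absolute temperature. We give a shorter, self-contained
proof of their theorem. One time discretization replaces the two nested
approximations, a level set inequality replaces the Moser iteration, and one test
of the heat equation replaces the temperature bootstrap. No elliptic regularity
is used. The argument also gives more regularity under weaker hypotheses; in
particular, the domain need only be Lipschitzian.
\end{abstract}


\section*{Introduction}

Water that freezes in the pores of soil or concrete expands and acts on the
surrounding solid. A thermodynamically consistent model of this process was
derived by Krej\v c\'{\i}, Rocca, and Sprekels in \cite{krs}, building on the
models without phase transition in \cite{ak,dkr}. Their main result,
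\cite[Theorem 2.2]{krs}, asserts that a global solution exists if inertia and
shear stresses are neglected. There are three obstacles: the mass balance
degenerates for large values of the pressure $p$, the equation for the
temperature $\theta$ has quadratic sources, and the liquid fraction $\chi$ has no
spatial regularity.

In \cite{krs}, the nonlinearities are cut off, the cut-off system is solved by
Galerkin approximations, and the cut-off is then removed. Each of the two limits
has its own series of estimates. The pressure is bounded by a Moser iteration
based on a lemma from \cite{kg}. The heat source $|\nabla p|^2$ is controlled
through $W^{2,2}$-regularity for an elliptic problem with a nonlinear boundary
condition, and a second iteration raises the integrability of $\theta$.
Gavioli and Krej\v c\'{\i} \cite{gk1} extended this strategy, with one more
regularization, to shear stresses and hysteresis. Their growth conditions on the
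heat capacity and on the relaxation coefficient exclude the case treated in
\cite{krs}. They also solved an isothermal problem in \cite{gk2} by time
discretization and Moser iteration. We are not aware of a second proof of the
theorem of \cite{krs}.

The proof given here rests on three observations.

First, a time discretization that is implicit in $p$ has bounded solutions at
each step, because the viscous term contributes a positive multiple of $p$ to the
mass balance. Hence the degeneracy needs no regularization, and there is only one
series of estimates and one limit.

Second, the basic estimates bound the source term of the mass balance in
$L^2(0,T;L^6(\Omega))$. H\"older's inequality on the level sets of $p$ then gives
$\sup|p|\le C(1+\sup|p|)^{(1+\delta)/2}$, where $\delta<1$ measures the
degeneracy. The only iteration in the estimates is the numerical induction in
this step.

Third, once $p$ is bounded, the mass balance itself controls
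$\io|\nabla p|^2\psi^2$ for every $\psi\in W^{1,2}(\Omega)$. Higher integrability
of $\nabla p$ is therefore unnecessary, and the single test function $\theta^8$
yields the remaining bounds for the temperature.

Several ingredients are borrowed. From \cite{krs} we take the two ways of writing
the heat source, the positivity argument, the energy and Dafermos estimates, the
use of the phase inclusion in the pressure estimate, and the test function that
bounds $p_t$. A scheme with delayed and truncated temperature was used for a
water-ice model without flow by Krej\v c\'{\i} and Rocca \cite{kr}. The level set
method is due to De Giorgi and Stampacchia, and our induction is a special case
of \cite[Lemme 4.1]{st}. Testing by $p\psi^2$ is the usual treatment of Joule
heating in the thermistor problem, see, e.\,g., \cite{ac}. Apart from the textbook
facts listed at the end of Section~\ref{mat}, everything is proved below.

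We recall the model in Section~\ref{mod} and state the hypotheses and
Theorem~\ref{t1} in Section~\ref{mat}. The discrete system is solved in
Section~\ref{dis}, its solutions are estimated in Section~\ref{est}, and the
time step is sent to zero in Section~\ref{lim}.


\section{The model}\label{mod}

The porous body occupies a domain $\Omega\subset\real^3$, and
$\Omega_T=\Omega\times(0,T)$ for a given $T>0$. The unknowns are the capillary
pressure $p$, the relative volume change $w$, the liquid fraction $\chi\in[0,1]$,
and the absolute temperature $\theta$. The material is described by constants
$\rho_L,\nu,\lambda_M,L,\theta_c,c_0>0$, $\beta\in\real$, $\rho^*\in(0,1)$, a
saturation function $\vp$, a permeability $\mu$, a heat conductivity $\kappa$,
and a relaxation coefficient $\gamma$. We abbreviate
\begin{gather*}
m=\chi+\rho^*(1-\chi)\in[\rho^*,1],\qquad Pu=u-\frac1{|\Omega|}\io u,\\
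\Phi(p)=\int_0^p\vp(s)\dd s,\qquad M(p)=\frac1{\rho_L}\int_0^p\mu(s)\dd s,\qquad
K(\theta)=\int_0^\theta\kappa(s)\dd s,
\end{gather*}
and omit the differentials in integrals over space and time. The mass balance,
the mechanical equilibrium, the phase dynamics, and the energy balance derived in
\cite{krs} are
\begin{align}
\big(m(\vp(p)+w)\big)_t&=\Delta M(p),\label{m1}\\
\nu w_t+\lambda_Mw&=P(mp+\beta\theta-G),\label{m2}\\
\gamma(\theta)\chi_t+\partial I(\chi)&\ni(1-\rho^*)(\Phi(p)+pw)
 +L\Big(\frac\theta{\theta_c}-1\Big),\label{m3}\\
c_0\theta_t-\Delta K(\theta)&=\frac{\mu(p)}{\rho_L}|\nabla p|^2+\nu w_t^2
 +\gamma(\theta)\chi_t^2-\frac L{\theta_c}\theta\chi_t-\beta\theta w_t.\label{m4}
\end{align}
Here $I$ is the indicator function of $[0,1]$, and $G$ is the potential of the
volume force. The right-hand side of \eqref{m2} is the expression
$mp+\beta(\theta-\theta_c)-G+H(t)$ of \cite{krs} with the definition of $H$
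inserted. Mass and heat are exchanged through $\partial\Omega$, with coefficients
$\alpha$ and $\omega$, with an exterior at pressure $p^*$ and temperature
$\theta^*$.


\section{The mathematical problem}\label{mat}

Let $X=W^{1,2}(\Omega)$, with norm $\|\cdot\|$ and dual $X^*$. The norms in
$L^q(\Omega)$ and $L^q(\Omega_T)$ are $|\cdot|_q$ and $\|\cdot\|_q$. We call
$(p,w,\chi,\theta)$ a \emph{solution} if \eqref{m2}--\eqref{m3} hold a.\,e., if
\begin{align}
&\io\Big(\big(m(\vp(p)+w)\big)_t\,\eta+\nabla M(p)\cdot\nabla\eta\Big)
 +\ipo\alpha(p-p^*)\eta=0,\label{w1}\\
&c_0\langle\theta_t,\zeta\rangle+\io\nabla K(\theta)\cdot\nabla\zeta
 +\ipo\omega(\theta-\theta^*)\zeta\nonumber\\
&\qquad=\io\Big(\frac{\mu(p)}{\rho_L}|\nabla p|^2+\nu w_t^2
 +\gamma(\theta)\chi_t^2-\frac L{\theta_c}\theta\chi_t
 -\beta\theta w_t\Big)\zeta\label{w4}
\end{align}
for a.\,e. $t\in(0,T)$ and all $\eta,\zeta\in X$, and if
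\begin{equation}\label{ini}
(p,w,\chi,\theta)(\cdot,0)=(p^0,w^0,\chi^0,\theta^0).
\end{equation}

\begin{hypothesis}\label{h1}
There are $a,\delta\in(0,1)$ and positive constants $c_\gamma$, $C_\gamma$,
$c_\kappa$, $C_\kappa$, $c_\vp$, $c_\mu$, $C_\mu$, $\bar\theta$ such that:
\begin{itemize}
\item[(i)] $\gamma$ is continuous, and
$c_\gamma(1+\theta)\le\gamma(\theta)\le C_\gamma(1+\theta)$ for $\theta\ge0$;
\item[(ii)] $\kappa$ is continuous, and
$c_\kappa(1+\theta^{1+a})\le\kappa(\theta)\le C_\kappa(1+\theta^7)$ for
$\theta\ge0$;
\item[(iii)] $\theta^0\in X\cap L^\infty(\Omega)$,
$\theta^*\in L^\infty(\partial\Omega\times(0,T))$,
$\theta^*_t\in L^2(\partial\Omega\times(0,T))$, and
$\theta^0,\theta^*\ge\bar\theta$;
\item[(iv)] $\vp:\real\to\real$ is bounded and Lipschitz continuous, and
$\vp'(p)\ge c_\vp\max\{1,|p|\}^{-1-\delta}$ a.\,e.;
\item[(v)] $\mu:\real\to[c_\mu,C_\mu]$ is measurable;
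\item[(vi)] $p^0\in X\cap L^\infty(\Omega)$,
$p^*\in L^\infty(\partial\Omega\times(0,T))$, and
$p^*_t\in L^2(\partial\Omega\times(0,T))$;
\item[(vii)] $w^0,\chi^0\in L^\infty(\Omega)$, $0\le\chi^0\le1$, and $\io w^0=0$;
\item[(viii)] $G\in L^\infty(\Omega_T)$ and $G_t\in L^2(\Omega_T)$;
\item[(ix)] $\Omega$ is a bounded connected Lipschitzian domain,
$\alpha,\omega\in L^\infty(\partial\Omega)$ are nonnegative, and $\ipo\alpha>0$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{t1}
Under Hypothesis~\ref{h1}, there is a solution $(p,w,\chi,\theta)$ such that
$\theta$ is bounded below by a positive constant and
\begin{gather*}
p\in L^\infty(\Omega_T),\qquad
p_t,\nabla\theta,\nabla K(\theta)\in L^2(\Omega_T),\qquad
\nabla p\in L^\infty(0,T;L^2(\Omega)),\\
\theta,w_t\in L^{16}(\Omega_T),\qquad
w,\chi_t\in L^\infty(0,T;L^{16}(\Omega)),\qquad
\theta_t\in L^2(0,T;X^*).
\end{gather*}
\end{theorem}

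This contains \cite[Theorem 2.2]{krs}. Indeed, Hypothesis 2.1 of that paper
implies ours: it requires a $C^{1,1}$ domain, $\delta<1/4$, an upper growth
exponent $1+\hat a<27/5$ for $\kappa$, and a bounded integrable majorant of
$\vp'$. Its conclusion has exponents $\bar p<8+a$ in place of $16$. Moreover, it
has $W^{1,q^*}(\Omega)\subset X$, with a certain $q^*>2$, as the space of test
functions in \eqref{w4}, and the dual of that space, written there as
$W^{-1,q^*}(\Omega)$, in place of $X^*$.

Besides the chain rule in $X$, the embedding $X\subset L^6(\Omega)$, and the
compactness of $X\subset L^2(\Omega)$, we use the following standard facts.
For $u\in X$ and $\varepsilon>0$ we have the Poincar\'e, trace, and Ehrling
inequalities
\begin{gather}
\|u\|^2\le C\Big(|\nabla u|_2^2+\ipo\alpha u^2\Big),\qquad
|Pu|_2\le C|\nabla u|_2,\label{poi}\\
\ipo u^2\le C|u|_2\|u\|,\qquad
|u|_2^2\le\varepsilon|\nabla u|_2^2+C_\varepsilon|u|_1^2.\label{ehr}
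\end{gather}
A strongly monotone Lipschitz map $X\to X^*$ is bijective with Lipschitz inverse.
A continuous compact map $\mathcal T$ of a Banach space into itself has a fixed
point if the solutions of $g=\sigma\mathcal T(g)$, $\sigma\in[0,1]$, form a
bounded set (Schaefer's theorem, \cite[Theorem 11.3]{gt}). Bounded sets of
$L^2(0,T;X)\cap W^{1,2}(0,T;X^*)$ are relatively compact in $L^2(\Omega_T)$
(the Aubin--Lions lemma, \cite[Chapter 1, Theorem 5.1]{li}).


\section{Time-discrete system}\label{dis}

Let $\tau=T/n$, $n\in\mathbb N$. We work with step functions of time, constant on
each interval $((j-1)\tau,j\tau]$, $j=0,\dots,n$, and put
\[
\un u(t)=u(t-\tau),\qquad Du=\frac{u-\un u}\tau\qquad\text{for } t\in(0,T].
\]
Then $D(uv)=\un u\,Dv+v\,Du$, $J'(u)Du\ge DJ(u)$ for convex $J$, and
$\int_0^tDu=u(t)-u(0)$ at the nodes $t=j\tau$. In this section and the next one,
$G,p^*,\theta^*$ stand for the step functions that agree with the data at the
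nodes. By Hypothesis~\ref{h1}, they obey the same pointwise bounds as the data and
converge to them in $L^2$ as $\tau\to0$, and $DG$, $Dp^*$ are bounded in $L^2$.

We look for step functions that satisfy \eqref{ini} and, for $t\in(0,T]$ and all
$\eta,\zeta\in X$,
\begin{align}
\io\big(g\eta+\nabla M(p)\cdot\nabla\eta\big)+\ipo\alpha(p-p^*)\eta&=0,\label{d1}\\
\nu Dw+\lambda_Mw&=P(mp+\beta\hate-G),\label{d2}\\
D\chi+\partial I(\chi)&\ni F,\label{d3}\\
\io\big(c_0\zeta D\theta+\nabla K(\theta)\cdot\nabla\zeta\big)
 +\ipo\omega(\theta-\theta^*)\zeta&=\io(\hat d+f)\zeta,\label{d4}
\end{align}
where
\begin{align}
\hate&=\min\{\un\theta,\tau^{-1/2}\},\qquad d=\nabla M(p)\cdot\nabla p\ge0,\qquad
 \hat d=\min\{d,\tau^{-1/2}\},\nonumber\\
g&=D\big(m(\vp(p)+w)\big)=\un m\,D\vp(p)+(\vp(p)+\un w)Dm+mDw,\label{dg}\\
F&=\frac1{\gamma(\hate)}\Big((1-\rho^*)(\Phi(p)+p\un w)
 +L\Big(\frac{\hate}{\theta_c}-1\Big)\Big),\label{dF}\\
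f&=(\nu Dw-\beta\hate)Dw+(\Phi(p)+p\un w)Dm-LD\chi.\label{df}
\end{align}

We record three inequalities for later use. Since $\un\chi\in[0,1]$, the
inclusion \eqref{d3} implies $|D\chi|^2\le FD\chi$. As $Dm=(1-\rho^*)D\chi$, this
means that
\begin{equation}\label{sign}
(\Phi(p)+p\un w)Dm\ge\gamma(\hate)|D\chi|^2
 -L\Big(\frac{\hate}{\theta_c}-1\Big)D\chi.
\end{equation}
Consequently, by Young's inequality,
\begin{equation}\label{flow}
f\ge\nu|Dw|^2-\beta\hate Dw+c_\gamma|D\chi|^2-\frac L{\theta_c}\hate D\chi
\ge-c_0B\hate^2
\end{equation}
with $c_0B=\beta^2/(4\nu)+L^2/(4c_\gamma\theta_c^2)$. Finally, let
\[
\eta_k(p)=(|p|-k)^+\operatorname{sign}p\qquad\text{for }k\ge0.
\]
If $k\ge\sup|p^*|$, then $(p-p^*)\eta_k(p)\ge\eta_k(p)^2$. Thus \eqref{d1} and
\eqref{poi} give
\begin{equation}\label{lev}
\io g\,\eta_k(p)+c\|\eta_k(p)\|^2\le0,
\end{equation}
with $c>0$ independent of $k$ and $\tau$.

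\begin{proposition}\label{p1}
If $2B\sqrt\tau\le1$ and $2B\bar\theta\tau\le1$, then \eqref{ini},
\eqref{d1}--\eqref{df} has a solution with $p,\theta\in X\cap L^\infty(\Omega)$
and $w,\chi\in L^\infty(\Omega)$ at each time, and with
$\theta\ge\bar\theta\,\mathrm e^{-2B\bar\theta T}$.
\end{proposition}

\begin{proof}
Suppose that bounded functions $\un p,\un w,\un\chi,\un\theta$ are given, with
$\un\chi\in[0,1]$ and $\un\theta\ge b$ for a number $b\in(0,\bar\theta]$. We
carry out one time step.

\emph{Step 1: the mechanical unknowns.} For a given $p\in L^2(\Omega)$, the
inclusion \eqref{d3} defines $\chi$ as the projection of $\un\chi+\tau F$ onto
$[0,1]$. Next, \eqref{d2} defines $w$ through
$(\nu+\lambda_M\tau)Dw=P(mp+\beta\hate-G)-\lambda_M\un w$. Since $\vp$ is
bounded, the right-hand side of \eqref{dg} takes the form
\begin{equation}\label{calG}
\mathcal G(p)=\frac{mP(mp)}{\nu+\lambda_M\tau}+r(p),\qquad
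|r(p)|_\infty\le C_\tau,
\end{equation}
with $C_\tau$ independent of $p$. The map $\mathcal G:L^2(\Omega)\to L^2(\Omega)$
is bounded on bounded sets, and it is continuous by dominated convergence.

For a given $g\in L^2(\Omega)$, Eq.~\eqref{d1} is a strongly monotone Lipschitz
equation for $M(p)\in X$, by \eqref{poi} and Hypothesis~\ref{h1}\,(v). It thus has
a unique solution $p=S(g)$, and $S:L^2(\Omega)\to L^2(\Omega)$ is continuous and
compact. Let $g=\sigma\mathcal G(p)$ with $p=S(g)$ and $\sigma\in[0,1]$. We test
\eqref{d1} by $p$ and use $\io mp\,P(mp)\ge0$ to get $\|p\|^2\le C_\tau'\|p\|$.
Hence all such $g$ lie in a bounded set, and $\mathcal G\circ S$ has a fixed point
by Schaefer's theorem. This solves \eqref{d1}--\eqref{d3}.

By \eqref{calG}, $g$ differs from $m^2p/(\nu+\lambda_M\tau)$ by a bounded
function. For large $k$ we therefore have $g\,\eta_k(p)\ge0$, and \eqref{lev}
forces $\eta_k(p)=0$. So $p$ is bounded, and so are $w$ and $f$.

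\emph{Step 2: the temperature.} The function
$\Theta=\un\theta+\tau(\hat d+f)/c_0$ is now known and bounded. Put
$\kappa(s)=\kappa(0)$ for $s<0$ and $\Psi(z)=\int_0^zK^{-1}(s)\dd s$. Then $\Psi$
is convex and superlinear, with Lipschitz derivative. The functional
\[
z\mapsto\io\Big(\frac12|\nabla z|^2+\frac{c_0}\tau(\Psi(z)-\Theta z)\Big)
+\ipo\omega(\Psi(z)-\theta^*z)
\]
is thus convex, continuous, and coercive on $X$. If $z$ is a minimizer, then
$\theta=K^{-1}(z)\in X$ solves \eqref{d4}. Testing by $(\theta-k)^+$ and
$(k-\theta)^+$, we see that every common upper or lower bound $k$ of $\Theta$ and
$\theta^*$ is also one for $\theta$. In particular, $\theta$ is bounded.

The function $s\mapsto s-\tau B\min\{s,\tau^{-1/2}\}^2$ is nondecreasing for
$s\ge0$, so \eqref{flow} gives $\Theta\ge b-\tau Bb^2\ge(1-\tau B\bar\theta)b$.
Since $\theta^*\ge b$, it follows that $\theta\ge(1-\tau B\bar\theta)b$. Starting
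from $b=\bar\theta$, we can perform all $n$ steps, and
$\theta\ge(1-\tau B\bar\theta)^n\bar\theta
\ge\bar\theta\,\mathrm e^{-2B\bar\theta T}$ throughout.
\end{proof}


\section{Estimates independent of $\tau$}\label{est}

We fix a solution from Proposition~\ref{p1}. Its boundedness makes all test
functions below admissible and all absorbed terms finite. The positive constants
$c,C$ depend only on the data. Since the initial values are bounded, the $L^q$
estimates for $w$ and $\theta$ carry over to $\un w$ and $\hate$.

For $k\ge0$, put
\[
V_k(p)=\int_0^p\eta_k(s)\vp'(s)\dd s\ge0,\qquad
\Phi_k(p)=\eta_k(p)\vp(p)-V_k(p)=\int_0^p\eta_k'(s)\vp(s)\dd s.
\]
Note that $\eta_0(p)=p$, $\Phi_0=\Phi$, and $|\Phi_k|\le|\eta_k|\sup|\vp|$.
As $\eta_k$ and $\vp$ are nondecreasing, we have $\eta_k(p)D\vp(p)\ge DV_k(p)$.
Multiplying \eqref{dg} by $\eta_k(p)$, we obtain
\begin{equation}\label{key}
g\,\eta_k(p)\ge D\big(mV_k(p)\big)+\big(\Phi_k(p)+\eta_k(p)\un w\big)Dm
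+m\,\eta_k(p)Dw.
\end{equation}
This gives the energy estimate for $k=0$, and the pressure bound for large $k$.

\subsection{Energy estimate}

By \eqref{d2} and Hypothesis~\ref{h1}\,(vii), $\io w=0$ at all times. Testing
\eqref{d2} by $Dw$ therefore gives
$\io mp\,Dw=\io(\nu Dw+\lambda_Mw-\beta\hate+G)Dw$. With \eqref{key} and
\eqref{df}, this yields
\[
\io gp\ge D\io\Big(mV_0(p)+L\chi+\frac{\lambda_M}2w^2+Gw\Big)+\io(f-\un w\,DG).
\]
Let $W=\max_{[0,T]}|w|_2$. We choose $\eta=p$ in \eqref{d1} and $\zeta=1$ in
\eqref{d4}, and integrate up to a node $t$:
\begin{align}
\frac{\lambda_M}2|w(t)|_2^2+\int_0^t\!\!\io(d+f)+\frac12\int_0^t\!\!\ipo\alpha p^2
 &\le C(1+W),\label{mech}\\
c_0|\theta(t)|_1+\int_0^t\!\!\ipo\omega\theta&\le C+\int_0^t\!\!\io(d+f).\nonumber
\end{align}
The integrals of $d+f$ cancel in the sum. Hence $W^2\le C(1+W)$, and
\begin{equation}\label{e1}
\max_{[0,T]}\big(|w|_2+|\theta|_1\big)+\int_0^T\!\!\ipo\omega\theta\le C.
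\end{equation}

\subsection{The Dafermos estimate}

We test \eqref{d4} by $-\theta^{-a}$, which is the derivative of the convex
function $-\theta^{1-a}/(1-a)$. Since $\theta^{1-a}\le1+\theta$, the time
difference and the boundary term are controlled by \eqref{e1}. By \eqref{flow} and
the lower bound for $\theta$, we have $-(\hat d+f)\theta^{-a}\le C\hate^2$.
Hypothesis~\ref{h1}\,(ii) now gives
\[
ac_\kappa\|\nabla\theta\|_2^2\le C\big(1+\|\theta\|_2^2\big).
\]
By Ehrling's inequality and \eqref{e1}, $\theta$ is bounded in $L^2(0,T;X)$. We
insert $f\ge-C\hate^2$ in \eqref{mech} and use \eqref{poi} to arrive at
\begin{equation}\label{e2}
\int_0^T\big(\|\theta\|^2+\|p\|^2\big)\le C.
\end{equation}
Eq.~\eqref{d2} reads $(\nu+\lambda_M\tau)w=\nu\un w+\tau P(mp+\beta\hate-G)$.
For every $q\ge1$ it follows that
\begin{equation}\label{wq}
\max_{[0,T]}|w|_q\le C+C\int_0^T\big(|p|_q+|\hate|_q\big),\qquad
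|Dw|_q\le C\big(1+|w|_q+|p|_q+|\hate|_q\big).
\end{equation}
With $q=6$, we infer from \eqref{e2} that
\begin{equation}\label{e3}
\max_{[0,T]}|w|_6+\int_0^T|h|_6^2\le C,\qquad\text{where }h=1+\hate+|p|+|Dw|.
\end{equation}

\subsection{Boundedness of the capillary pressure}

Let $k\ge k_0:=\max\{1,|p^0|_\infty,\sup|p^*|\}$ and $\eta=\eta_k(p)$. Where
$\eta\ne0$, we have $|p|\ge1$, $\eta/p>0$, and
$|\Phi_k(p)-\eta\Phi(p)/p|\le C|\eta|$. Thus \eqref{sign} and Young's inequality
give
\begin{align*}
\big(\Phi_k(p)+\eta\un w\big)Dm
&\ge\frac\eta p\Big((\Phi(p)+p\un w)Dm-C|p||D\chi|\Big)\\
&\ge\frac\eta p\Big(c_\gamma(1+\hate)|D\chi|^2-C(1+\hate+|p|)|D\chi|\Big)\\
&\ge-C\,\frac\eta p\,(1+\hate+p^2)\ \ge\ -Ch|\eta|.
\end{align*}
Where $\eta=0$, the left-hand side vanishes. So \eqref{key} becomes
$g\eta\ge D(mV_k(p))-Ch|\eta|$. Put
\[
A(k)=\max_{t\in[0,T]}\big|\{x\in\Omega:|p(x,t)|>k\}\big|.
\]
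By \eqref{lev} and the H\"older, Sobolev, and Young inequalities,
\[
D\io mV_k(p)+c\|\eta\|^2\le C|h|_6|\eta|_6A(k)^{2/3}
\le c\|\eta\|^2+C|h|_6^2A(k)^{4/3}.
\]
Since $V_k(p^0)=0$, it follows from \eqref{e3} that $\io V_k(p)\le CA(k)^{4/3}$
at all times.

The number $N=\max\{k_0,\|p\|_\infty\}$ is finite, and
Hypothesis~\ref{h1}\,(iv) gives $V_k(p)\ge\frac12c_\vp N^{-1-\delta}\eta^2$.
Hence, with $C_1$ depending only on the data,
\begin{equation}\label{sta}
(l-k)^2A(l)\le C_1N^{1+\delta}A(k)^{4/3}\qquad\text{for }l>k\ge k_0.
\end{equation}
Let $\ell=(2^8C_1N^{1+\delta}|\Omega|^{1/3})^{1/2}$ and
$k_i=k_0+(1-2^{-i})\ell$. Then $A(k_i)\le2^{-6i}|\Omega|$ for all $i\ge0$.
This is clear for $i=0$, and if it holds for $i$, then \eqref{sta} gives
\[
A(k_{i+1})\le4^{i+1}\,2^{-8}|\Omega|^{-1/3}\,2^{-8i}|\Omega|^{4/3}
=2^{-6(i+1)}|\Omega|.
\]
Thus $A(k_0+\ell)=0$, that is, $N\le k_0+CN^{(1+\delta)/2}$. As $\delta<1$, we
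have proved that
\begin{equation}\label{e4}
\|p\|_\infty\le C.
\end{equation}

\subsection{Higher order estimates for the capillary pressure}

By \eqref{e4} and Hypothesis~\ref{h1}\,(i), and by \eqref{d2} and \eqref{e1}, we
now have
\begin{equation}\label{pw}
|D\chi|\le|F|\le C(1+|\un w|),\qquad|\nu Dw-\beta\hate|\le C(1+|w|).
\end{equation}
Therefore $|f|$ and $|g-\un m\,D\vp(p)|$ are at most
$C(1+|\un w|)^2+C(1+|w|)h$. By \eqref{e3}, this is bounded in
$L^2(0,T;L^3(\Omega))$, hence in $L^2(\Omega_T)$.

We test \eqref{d1} by $Dv$, where $v=M(p)$. Then $|Dv|\le C|Dp|$, and \eqref{e4}
gives $\un m\,D\vp(p)Dv\ge c|Dp|^2$. If $\Lambda$ is a primitive of $M^{-1}$, then
\[
\nabla v\cdot\nabla Dv\ge\tfrac12D|\nabla v|^2,\qquad
(p-p^*)Dv\ge D\big(\Lambda(v)-p^*v\big)+\un v\,Dp^*.
\]
Since $v$ is uniformly bounded, the time integral of the boundary term is at
least $-C$. After Young's inequality, we obtain
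\begin{equation}\label{e5}
\|Dp\|_2+\max_{[0,T]}|\nabla p|_2+\|g\|_2+\|f\|_2\le C.
\end{equation}

Next, let $\psi\in X\cap L^\infty(\Omega)$. The choice $\eta=p\psi^2$ in
\eqref{d1} gives
\[
\io d\,\psi^2=-\io gp\psi^2-2\io p\psi\,\nabla M(p)\cdot\nabla\psi
-\ipo\alpha(p-p^*)p\psi^2.
\]
Since $|\nabla M(p)|^2\le Cd$, the middle term is at most
$\frac12\io d\,\psi^2+C|\nabla\psi|_2^2$. Hence
\begin{equation}\label{jou}
\io d\,\psi^2\le C\big(|g|_2|\psi|_4^2+\|\psi\|^2\big).
\end{equation}
By truncation and monotone convergence, this holds for all $\psi\in X$. Using
$|\zeta|\le1+\zeta^2$ for $\|\zeta\|=1$, we also get
\begin{equation}\label{jou2}
\io d\,|\zeta|\le C(1+|g|_2)\|\zeta\|\qquad\text{for all }\zeta\in X.
\end{equation}

\subsection{Higher order estimates for the temperature}

Put
\[
Y=\max_{[0,T]}\io\theta^9,\qquad
Z=1+\int_0^T\!\!\io\kappa(\theta)\theta^7|\nabla\theta|^2.
\]
We test \eqref{d4} by $\theta^8$. We apply \eqref{jou} with $\psi=\theta^4$ to the
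term with $\hat d$, and the trace inequality to
$\ipo\omega\theta^*\theta^8$. In view of \eqref{e5}, the result is
\begin{equation}\label{YZ}
Y+Z\le C\Big(1+\|\theta^8\|_2+\int_0^T\|\theta^4\|^2\Big).
\end{equation}
By \eqref{e1}, at each time $\theta\le C$ on at least half of $\Omega$. The second
inequality in \eqref{poi} then yields
$\|\theta^5\|\le C(1+|\nabla\theta^5|_2)$. Since
$\kappa(\theta)\ge c_\kappa\theta$, it follows that
$\int_0^T\|\theta^5\|^2\le CZ$. H\"older's inequality gives
\[
\io\theta^{16}\le\Big(\io\theta^9\Big)^{2/3}|\theta^5|_6^2,\qquad
\|\theta^4\|^2\le C\|\theta^5\|^{3/2}\|\theta\|^{1/2}.
\]
With \eqref{e2}, we can thus rewrite \eqref{YZ} as
\[
Y+Z\le C\big(1+Y^{1/3}Z^{1/2}+Z^{3/4}\big)\le C(Y+Z)^{5/6}.
\]
So $Y$, $Z$, and $\|\theta\|_{16}$ are bounded. As $\theta$ is bounded away from
zero, we have $\kappa(\theta)\le C\theta^7$ and $K(\theta)\le C\theta^8$. Together
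with \eqref{wq} for $q=16$ and \eqref{pw}, this gives
\begin{equation}\label{e6}
\|\theta\|_{16}+\|Dw\|_{16}+\sup_{(0,T]}\big(|w|_{16}+|D\chi|_{16}\big)
+\int_0^T\|K(\theta)\|^2\le C.
\end{equation}
Finally, \eqref{d4} and \eqref{jou2} show that
\begin{equation}\label{e7}
\int_0^T\|D\theta\|_{X^*}^2\le C\int_0^T\big(1+\|K(\theta)\|+\|\theta\|
+|f|_2+|g|_2\big)^2\le C.
\end{equation}


\section{Proof of Theorem \ref{t1}}\label{lim}

We now attach the index $\tau$ to all discrete quantities. For a step function
$u_\tau$, let $\tilde u_\tau$ be the piecewise affine function with the same nodal
values. Then $(\tilde u_\tau)_t=Du_\tau$ and
$|\tilde u_\tau-u_\tau|\le|u_\tau-\un u_\tau|$. We have
$\|u_\tau-\un u_\tau\|_2\le C\tau$ for $u=p,w,\chi$, and, by \eqref{e2} and
\eqref{e7},
\[
\|\theta_\tau-\un\theta_\tau\|_2^2
=\tau\int_0^T\!\!\io(\theta_\tau-\un\theta_\tau)D\theta_\tau\le C\tau.
\]
Hence $u_\tau$, $\un u_\tau$, and $\tilde u_\tau$ have the same limits in
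$L^2(\Omega_T)$ for each of the four unknowns. The Aubin--Lions lemma provides a
sequence $\tau\to0$ along which
\[
p_\tau\to p,\qquad\theta_\tau\to\theta,\qquad\hate_\tau\to\theta\qquad
\text{in }L^2(\Omega_T)\text{ and a.\,e.}
\]
Being bounded in $L^2(0,T;X)$, the functions
$p_\tau,\theta_\tau,M(p_\tau),K(\theta_\tau)$ converge weakly in that space to
$p,\theta,M(p),K(\theta)$.

\medskip\noindent\emph{Volume change and phase.}
By \eqref{dF} and \eqref{e4}, $F_\tau=F^0_\tau+F^1_\tau\un w_\tau$ with
coefficients $F^0_\tau,F^1_\tau$ that are uniformly bounded and converge a.\,e.
For two steps $\tau,\tau'$ of our sequence, write $[u]=u_\tau-u_{\tau'}$ and
$y=|[\tilde w]|_2^2+|[\tilde\chi]|_2^2$. Let $e$ denote any function of time that
tends to zero in $L^1(0,T)$ as $\tau,\tau'\to0$. We have
\begin{align*}
[F]&=[F^0]+[F^1]\un w_{\tau'}+F^1_\tau[\un w],\\
\nu[Dw]&=-\lambda_M[w]+P\big(p_\tau[m]+m_{\tau'}[p]+\beta[\hate]-[G]\big).
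\end{align*}
Thus $|[F]|_2^2+|[Dw]|_2^2\le Cy+e$, by \eqref{e3} and \eqref{e4}. The
monotonicity of $\partial I$ gives
\[
\io[D\chi][\tilde\chi]=\io[D\chi][\chi]+e\le\io[F][\chi]+e\le Cy+e.
\]
Hence $y'\le Cy+e$ and $y(0)=0$. By Gronwall's lemma, $\tilde w_\tau$ and
$\tilde\chi_\tau$ converge in $C([0,T];L^2(\Omega))$ to some $w$ and $\chi$.
It follows that, in $L^2(\Omega_T)$, $D\chi_\tau\to\chi_t$ weakly, while
$Dw_\tau\to w_t$ and $F_\tau\to F$ strongly. Here $\gamma(\theta)F$ is the
right-hand side of \eqref{m3}.

We obtain \eqref{m2} from \eqref{d2}. We obtain \eqref{m3} as the limit of the
inequalities $\int_0^T\!\io(F_\tau-D\chi_\tau)(\chi_\tau-z)\ge0$, valid for all
measurable $z:\Omega_T\to[0,1]$. Moreover,
\begin{equation}\label{orth}
F\chi_t=\chi_t^2\quad\text{a.\,e.},
\end{equation}
because $\chi_t=F$ where $0<\chi<1$, and $\chi_t=0$ a.\,e. where
$\chi\in\{0,1\}$.

\medskip\noindent\emph{Mass balance.}
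The functions $m_\tau(\vp(p_\tau)+w_\tau)$ converge in $L^2(\Omega_T)$. By
\eqref{e5}, their difference quotients $g_\tau$ converge weakly to
$g=(m(\vp(p)+w))_t$. Thus \eqref{d1} gives \eqref{w1}.

Now test \eqref{d1} by $M(p_\tau)-M(p)$. This function tends to zero in
$L^2(\Omega_T)$ and, by \eqref{ehr}, in $L^2(\partial\Omega\times(0,T))$. So
$\int_0^T\!\io\nabla M(p_\tau)\cdot\nabla(M(p_\tau)-M(p))\to0$, and
$\nabla M(p_\tau)\to\nabla M(p)$ strongly in $L^2(\Omega_T)$.

\medskip\noindent\emph{Energy balance.}
Both $d_\tau$ and $f_\tau$ are sums of products of a strongly and a weakly
convergent factor in $L^2(\Omega_T)$. They therefore converge weakly in
$L^1(\Omega_T)$, to $d=\mu(p)|\nabla p|^2/\rho_L$ and to
\[
f=(\nu w_t-\beta\theta)w_t+\Big(\gamma(\theta)F-\frac L{\theta_c}\theta\Big)\chi_t,
\]
respectively. By \eqref{orth}, $d+f$ is the right-hand side of \eqref{m4}. The
truncation of $d_\tau$ disappears in the limit, since
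\[
0\le d_\tau-\hat d_\tau\le\big(C|\nabla M(p_\tau)|^2-\tau^{-1/2}\big)^+\to0
\quad\text{in }L^1(\Omega_T).
\]
By \eqref{e7}, $D\theta_\tau\to\theta_t$ weakly in $L^2(0,T;X^*)$. Hence
\eqref{d4} gives \eqref{w4} for a.\,e. $t$ and all $\zeta$ in a countable dense
subset of $X$ consisting of bounded functions. We have $f\in L^2(\Omega_T)$ by
\eqref{e5}. Also, \eqref{jou2} holds for the limit, since its proof uses only the
mass balance and the boundedness of $p$. Both sides of \eqref{w4} are thus
continuous in $\zeta\in X$, and \eqref{w4} holds for all $\zeta\in X$.

The affine interpolants satisfy \eqref{ini} and converge weakly in
$W^{1,2}(0,T;X^*)$, so the limit satisfies \eqref{ini}. The lower bound for
$\theta$ comes from Proposition~\ref{p1}. The stated regularity follows from
\eqref{e2}, \eqref{e4}, \eqref{e5}, \eqref{e6}, and \eqref{e7} by weak lower
semicontinuity. Theorem~\ref{t1} is proved. \qed


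{\small
\begin{thebibliography}{99}

\bibitem{ak} B.~Albers and P.~Krej\v c\'{\i}:
Unsaturated porous media flow with thermomechanical interaction.
\emph{Math. Methods Appl. Sci.} \textbf{39} (2016), 2220--2238.

\bibitem{ac} S.~N. Antontsev and M.~Chipot:
The thermistor problem: existence, smoothness, uniqueness, blowup.
\emph{SIAM J. Math. Anal.} \textbf{25} (1994), 1128--1156.

\bibitem{dkr} B.~Detmann, P.~Krej\v c\'{\i}, and E.~Rocca:
Solvability of an unsaturated porous media flow problem with thermomechanical
interaction. \emph{SIAM J. Math. Anal.} \textbf{48} (2016), 4175--4201.

\bibitem{gk1} C.~Gavioli and P.~Krej\v c\'{\i}:
Phase transitions in porous media.
\emph{NoDEA Nonlinear Differential Equations Appl.} \textbf{29} (2022),
Article 72. arXiv:2111.04562.

\bibitem{gk2} C.~Gavioli and P.~Krej\v c\'{\i}:
Deformable porous media with degenerate hysteresis in gravity field.
arXiv:2405.10764 (2024).

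\bibitem{gt} D.~Gilbarg and N.~S. Trudinger:
\emph{Elliptic Partial Differential Equations of Second Order.}
2nd ed., Springer, Berlin, 1983.

\bibitem{kg} P.~Krej\v c\'{\i}:
Boundedness of solutions to a degenerate diffusion equation.
In: \emph{Solvability, Regularity, and Optimal Control of Boundary Value Problems
for PDEs}, Springer INdAM Series, Springer, Cham, 2017.

\bibitem{kr} P.~Krej\v c\'{\i} and E.~Rocca:
Well-posedness of an extended model for water-ice phase transitions.
\emph{Discrete Contin. Dyn. Syst. Ser. S} \textbf{6} (2013), 439--460.
arXiv:1105.5944.

\bibitem{krs} P.~Krej\v c\'{\i}, E.~Rocca, and J.~Sprekels:
Unsaturated deformable porous media flow with phase transition.
WIAS Preprint 2384, arXiv:1703.08021 (2017).

\bibitem{li} J.-L. Lions:
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non
lin\'eaires.} Dunod; Gauthier-Villars, Paris, 1969.

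\bibitem{st} G.~Stampacchia:
Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a
coefficients discontinus.
\emph{Ann. Inst. Fourier} \textbf{15} (1965), no.~1, 189--257.

\end{thebibliography}
}
\end{document}
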